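\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\bb}{{\bm{\beta}}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Optimal Bounds for the Equivalence of Fixed-size and Varying-size Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inclusion probabilities of a determinantal point process of fixed size (a $k$-DPP) can be approximated by those of an ordinary DPP of expected size $k$. Barthelm\'e, Amblard and Tremblay showed that the normalised error $D_m$ at order $m$ is $O(1/n)$ when $m$ is fixed, $k$ is proportional to the number $n$ of items, and the L-ensemble satisfies a spectral condition. We remove these assumptions and find the worst case. For $3\le m\le k$, the supremum of $D_m$ over all L-ensembles is exactly $k^m/(k(k-1)\cdots(k-m+1))-1$. For $m=1$ it is $c_k/k$, where $c_k$ is explicit and tends to $c_\infty=\max_{x>0}x(1-I_1(x)/I_0(x))\approx0.6089$. For $m=2$ it is at most $2c_\infty/(k-1)$, and this constant is optimal. We also give a necessary and sufficient condition for $D_m\to0$ along an arbitrary sequence of matrices, sizes and orders $m\ge2$.
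\end{abstract}

Determinantal point processes (DPPs) are a standard way of drawing a diverse subset from a collection of $n$ items \citep{KT}. Their inclusion probabilities are minors of a single matrix, but the size of the sample is random. Conditioning the size to equal $k$ gives a $k$-DPP, and the simple formula is lost. A natural substitute is the formula for the \emph{matched} DPP, which is obtained by rescaling the model so that its expected size is $k$.

\citet{BAT} justified this substitution asymptotically. They measured the error on inclusion probabilities of order $m$ by a normalised total variation distance $D_m$. Their main theorem states that $D_m=O(1/n)$ if $m$ is fixed, $k=\lfloor rn\rfloor$ for a fixed ratio $r$, and the L-ensembles satisfy $\mathrm{Tr}((\bL_n+\bI)^{-2}\bL_n)\to\infty$.

The other closely related results come from survey sampling, where diagonal $k$-DPPs are called rejective or conditional Poisson designs. Let $\sigma^2$ be the variance of the size of the matched DPP. \citet{Hajek} expanded the inclusion probabilities of orders one and two as $\sigma\to\infty$. \citet{BLR} did so at every fixed order, showing that the relative error is $O(\sigma^{-2})$ and identifying its leading term; see also \citet{AGL}. At first order there are non-asymptotic bounds. \citet{BC} bound the relative error by $6/\sigma^2$ once $\sigma$ is large enough, and \citet{RS} prove multiplicative comparisons that hold for every $\sigma$. These results do not identify the largest possible value of $D_m$, nor the order at which the approximation breaks down.

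Here we address both questions. We bound $D_m$ for every L-ensemble and all $1\le m\le k$ by a quantity that depends only on $k$ and $m$. The bound is the exact supremum when $m\neq2$, and it has the best constant when $m=2$. The worst case is of one kind for $m\ge3$, and of a different kind for $m\le2$ and large $k$. We also show that, for $m\ge2$, $D_m$ tends to zero if and only if $m(m-1)\sigma^2/(k(k-m+1))$ does.

Section \ref{sec:background} fixes notation and collects known facts. Section \ref{sec:main} states the results and proves them, apart from two calculations that are left to the appendix. The proofs use exact identities and a comparison of differential equations in place of asymptotic expansions. Section \ref{sec:intuition} explains informally where the bounds come from.

\section{Background}
\label{sec:background}

\subsection{Notation}

The ground set is $\Omega=\{1,\dots,n\}$. Fixed subsets are written $\ba$, $\bb$ or $A$, and $\I$ is the indicator function. The submatrix of $\bL$ with rows $\ba$ and columns $\bb$ is $\bL_{\ba,\bb}$, and $\bL_\ba=\bL_{\ba,\ba}$. For a vector $\bp$ we put $\bp^\ba=\prod_{i\in\ba}p_i$, so that the elementary symmetric polynomials are $e_m(\bp)=\sum_{|\ba|=m}\bp^\ba$. A subscript $-i$ means that item $i$ is left out. Finally, $(k)_m=k(k-1)\cdots(k-m+1)$ and $x_+=\max(x,0)$.

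\subsection{DPPs and $k$-DPPs}

Throughout, $\bL$ is a real positive semi-definite $n\times n$ matrix with eigenvalues $\lambda_1,\dots,\lambda_n$, and $1\le k<\operatorname{rank}\bL$.\footnote{If $k$ equals the rank, the $k$-DPP is a projection DPP and there is nothing to approximate.} There is a unique $\nu\in\mathbb R$ such that
\begin{equation}
p_i=\frac{e^\nu\lambda_i}{1+e^\nu\lambda_i}\qquad\text{satisfy}\qquad\sum_ip_i=k.
\end{equation}
We set $q_i=1-p_i$ and $\sigma^2=\sum_ip_iq_i$.

\begin{definition}
The $k$-DPP with L-ensemble $\bL$ is the random set $\X$ of size $k$ with $\P(\X=\ba)\propto\det\bL_\ba$. The matched DPP is the random set $\tilde\X$, of any size, with $\P(\tilde\X=\ba)\propto\det(e^\nu\bL_\ba)$.
\end{definition}

The inclusion probabilities are $\pi(\ba)=\P(\ba\subseteq\X)$ and $\tilde\pi(\ba)=\P(\ba\subseteq\tilde\X)=\det\bK_\ba$, where $\bK=e^\nu\bL(\bI+e^\nu\bL)^{-1}$ has eigenvalues $p_i$. We use the distance of \citet{BAT}.

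\begin{definition}
For $1\le m\le k$, let
\[
D_m=\binom km^{-1}\sum_{|\ba|=m}|\pi(\ba)-\tilde\pi(\ba)|,
\]
and let $D^\star(k,m)$ be the supremum of $D_m$ over all $n$ and all $\bL$ of rank greater than $k$.
\end{definition}

On sets of size $m$, the total mass of $\pi$ is $\binom km$ and that of $\tilde\pi$ is $e_m(\bp)$. Hence
\begin{equation}
\label{eq:mass}
D_m\ge M_m:=\binom km^{-1}e_m(\bp)-1.
\end{equation}

\subsection{Diagonal $k$-DPPs}

Suppose that $\bL$ is diagonal. Items with $\lambda_i=0$ are never drawn, so we discard them and assume $0<p_i<1$. Let $B_i$ be independent Bernoulli variables with means $p_i$, and let $S=\sum_iB_i$. The matched DPP has indicator vector $(B_i)$ and inclusion probabilities $\bp^\ba$. The indicator vector $(z_i)$ of the $k$-DPP has the law of $(B_i)$ given $S=k$. We write $\rho(\ba)$ for its inclusion probabilities, and
\[
\rho_i=\rho(\{i\}),\qquad C_{ij}=-\operatorname{Cov}(z_i,z_j)\quad(i\ne j).
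\]
Given $z_i=1$, the other coordinates form a diagonal $(k-1)$-DPP with the remaining eigenvalues.

For a pair $i\neq j$, put $f_l=\P(S-B_i-B_j=k-l)$. By Newton's inequalities, a sum of independent Bernoulli variables has a log-concave law, so
\begin{equation}
\label{eq:newton}
f_0f_2\le f_1^2.
\end{equation}

\subsection{Some lemmas}

The first lemma records standard consequences of negative dependence \citep[see][]{JP}.

\begin{lemma}
\label{lm:negative}
In a diagonal $k$-DPP:
\begin{enumerate}
\item[(a)] $C_{ij}\ge0$, and $\rho(\ba)\le\prod_{i\in\ba}\rho_i$ for every $\ba$;
\item[(b)] if $i,i',j$ are distinct and $\lambda_i\ge\lambda_{i'}$, then $C_{ij}/\rho_i\le C_{i'j}/\rho_{i'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_{ij}=p_iq_ip_jq_j(f_1^2-f_0f_2)/\P(S=k)^2\ge0$. The product bound follows by conditioning on one item of $\ba$ and using induction.

For (b), note that $C_{ij}/\rho_i=\rho_j-\P(z_j=1\mid z_i=1)$. Conditioning on $z_{i'}=1$ instead of $z_i=1$ replaces the eigenvalue $\lambda_{i'}$ by the larger $\lambda_i$ in the resulting $(k-1)$-DPP. This can only lower the inclusion probability of $j$, because $\partial\rho_j/\partial\log\lambda_l=-C_{jl}\le0$ for $l\ne j$ in any diagonal DPP of fixed size.
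\end{proof}

\begin{lemma}
\label{lm:esp}
If $\bm x\in[0,1]^n$ has sum at least the integer $N$, then $e_l(\bm x)\ge\binom Nl$ for $0\le l\le N$.
\end{lemma}

\begin{proof}
Use induction and $(l+1)e_{l+1}(\bm x)=\sum_{|\ba|=l}\bm x^\ba\sum_{i\notin\ba}x_i\ge(N-l)e_l(\bm x)$.
\end{proof}

\section{Optimal bounds between $k$-DPPs and DPPs}
\label{sec:main}

\subsection{Some intuition}
\label{sec:intuition}

There are two ways of making the approximation poor. The first is to make the size of the matched DPP fluctuate as much as possible. If the spectrum is flat and $n\gg k$, that size is nearly Poisson, and $M_m$ approaches $k^m/(k)_m-1$. For fixed $m$ this is about $\binom m2/k$. \citet{BAT} observed that a flat spectrum maximises the mismatch in total mass.

The second is to use $k$ very large eigenvalues and many very small ones. The matched DPP then misses a nearly Poisson number of the former, and picks up an independent, nearly Poisson number of the latter. The $k$-DPP forces these two numbers to be equal, which makes both smaller on average. With the worst choice of their common mean, the error is about $0.61\,m/k$.

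The first error is the larger one exactly when $m\ge3$. The main result says that combining the two mechanisms gives nothing worse.

\subsection{Main result}

For $0<s<k$, define random variables on the non-negative integers by
\begin{equation}
\label{eq:W}
\P(W_{k,s}=w)\propto\binom kw\frac1{w!}\Big(\frac{s^2}{k-s}\Big)^w,\qquad
\P(W_{\infty,s}=w)\propto\frac{s^{2w}}{(w!)^2}.
\end{equation}
For $k$ finite or infinite, put
\[
\delta_k(s)=s-\E W_{k,s},\qquad c_k=2\sup_{0<s<k}\delta_k(s).
\]
For finite $k$ the function $\delta_k$ is rational; for instance $c_1\approx0.383$ and $c_2\approx0.464$. In terms of modified Bessel functions, $\E W_{\infty,s}=sI_1(2s)/I_0(2s)$, so that
\[
c_\infty=\max_{x>0}\,x\Big(1-\frac{I_1(x)}{I_0(x)}\Big)\approx0.6089.
\]
The only numerical fact used in the proofs is $c_\infty>3/5$. It follows from $I_0(2)>2.277$ and $I_1(2)<1.591$.

\begin{thm}
\label{thm:main}
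The worst-case distance between a $k$-DPP and its matched DPP is as follows.
\begin{enumerate}
\item[(i)] For $k\ge1$, $D^\star(k,1)=c_k/k$. Moreover $c_k\le c_\infty$, and $c_k\to c_\infty$ as $k\to\infty$.
\item[(ii)] For $k\ge2$, $D^\star(k,2)\le2c_\infty/(k-1)$. Moreover $(k-1)D^\star(k,2)\to2c_\infty$ as $k\to\infty$.
\item[(iii)] For $3\le m\le k$,
\[
D^\star(k,m)=\frac{k^m}{(k)_m}-1.
\]
\end{enumerate}
\end{thm}

\begin{rem}
For fixed $m$ we get $D_m=O(1/k)$ uniformly in $n$ and $\bL$. Taking $k=\lfloor rn\rfloor$ gives the theorem of \citet{BAT} without its spectral condition.
\end{rem}

\begin{rem}
By (i), the expected numbers of points that $\X$ and $\tilde\X$ place in any subset of $\Omega$ differ by at most $c_\infty/2\approx0.304$, whatever the values of $n$, $k$ and $\bL$.
\end{rem}

The proof has four steps.
\begin{enumerate}
\item We pass to diagonal L-ensembles (section \ref{sec:reduction}).
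\item We bound the first-order error in several ways (section \ref{sec:first}).
\item We control $D_m-M_m$ by first-order quantities (section \ref{sec:higher}) and deduce the upper bounds (section \ref{sec:upper}).
\item We check that the two examples of section \ref{sec:intuition} match these bounds (section \ref{sec:lower}).
\end{enumerate}

\subsubsection{Reduction to diagonal DPPs}
\label{sec:reduction}

This step is due to \citet{BAT}. Let $\bU$ be an orthogonal matrix of eigenvectors of $\bL$, and let $\rho$ refer to the diagonal $k$-DPP with the same eigenvalues. Both processes are mixtures of projection DPPs, and the Cauchy--Binet formula gives \citep[Appendix A.2]{BAT}
\[
\pi(\ba)=\sum_{|\bb|=m}(\det\bU_{\ba,\bb})^2\rho(\bb),\qquad
\tilde\pi(\ba)=\sum_{|\bb|=m}(\det\bU_{\ba,\bb})^2\bp^\bb.
\]
Since $\sum_{|\ba|=m}(\det\bU_{\ba,\bb})^2=1$, the triangle inequality yields the following.

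\begin{lemma}
\label{lm:reduction}
Replacing $\bL$ by $\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ does not decrease $D_m$.
\end{lemma}

The replacement leaves $M_m$ and $\sigma^2$ unchanged. For the rest of the proof $\bL$ is diagonal.

\subsubsection{First-order inclusion probabilities}
\label{sec:first}

Let $\epsilon_i=\rho_i-p_i$ and $A=\{i:\epsilon_i>0\}$, and put
\[
a=\sum_{i\in A}p_i,\qquad\delta=\sum_{i\in A}\epsilon_i,\qquad H=\sum_{i\in A}p_i\epsilon_i.
\]
The $\epsilon_i$ sum to zero, so $kD_1=2\delta$. The next lemma rests on identity \eqref{eq:sampford} below. That identity is a form of the theorem of \citet{Sampford}, which says that reweighting the law of $(z_i)$ by $\sum_jq_jz_j$ gives marginals exactly equal to $p_i$.

\begin{lemma}
\label{lm:first}
We have
\[
\text{(a) }\ \delta\le\sigma^2,\qquad
\text{(b) }\ 2\delta^2\le H,\qquad
\text{(c) }\ 2\delta(a+\delta)\le H+\sum_{i\in A}p_i^2.
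\]
\end{lemma}

\begin{proof}
We may assume that $A$ is not empty. Put $r_i=q_i\rho_i$ and $r_i'=p_i(1-\rho_i)$. These numbers are positive and $r_i-r_i'=\epsilon_i$, so they have the same sum $\tau>0$. For $i\neq j$,
\[
q_ip_j\,\P(z_i=1,z_j=0)=p_iq_j\,\P(z_i=0,z_j=1),
\]
because both sides equal $p_iq_ip_jq_jf_1/\P(S=k)$. Substituting $\P(z_i=1,z_j=0)=\rho_i(1-\rho_j)+C_{ij}$ and its symmetric counterpart gives
\begin{equation}
\label{eq:pair}
C_{ij}(p_i-p_j)=r_ir_j'-r_i'r_j.
\end{equation}
Summing over $j$, we obtain
\begin{equation}
\label{eq:sampford}
\tau\epsilon_i=\sum_{j\ne i}C_{ij}(p_i-p_j).
\end{equation}
It follows that $\tau\sum_ip_i\epsilon_i=\sum_{i<j}C_{ij}(p_i-p_j)^2\ge0$. Therefore $\delta\le\sum_{i\in A}r_i\le\tau=\sigma^2-\sum_ip_i\epsilon_i\le\sigma^2$, which is (a).

Let $\sum'$ denote summation over $i\in A$ and $j\notin A$, and let $V=\sum'C_{ij}$. As $\sum_jz_j$ is constant, $\sum_{j\ne i}C_{ij}=\rho_i(1-\rho_i)$. Hence
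\begin{equation}
\label{eq:tauV}
\tau=\sum_i\rho_i(1-\rho_i)+\sum_i\epsilon_i^2+\sum_ip_i\epsilon_i\ge2V.
\end{equation}
Summing \eqref{eq:sampford} over $A$ gives $\tau\delta=\sum'C_{ij}(p_i-p_j)$, so $V>0$. By \eqref{eq:pair}, $p_i>p_j$ in every term of this sum.

Now multiply \eqref{eq:sampford} by $p_i$ and sum over $A$. A pair inside $A$ contributes $C_{ij}(p_i-p_j)^2\ge0$. By the Cauchy--Schwarz inequality,
\[
\tau H\ge\sum\nolimits'C_{ij}\,p_i(p_i-p_j)\ge\sum\nolimits'C_{ij}(p_i-p_j)^2\ge\frac{(\tau\delta)^2}V.
\]
Together with \eqref{eq:tauV} this proves (b).

For $i\in A$ put $g_i=\sum_{j\notin A}C_{ij}/\rho_i$. By Lemma \ref{lm:negative}(b), the sequences $g_i$ and $p_i$ are oppositely ordered. Chebyshev's sum inequality with the weights $\rho_i$, which add up to $a+\delta$, gives
\[
\tau\delta\le\sum_{i\in A}\rho_ip_ig_i\le\frac V{a+\delta}\sum_{i\in A}\rho_ip_i=\frac V{a+\delta}\Big(H+\sum_{i\in A}p_i^2\Big).
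\]
Using \eqref{eq:tauV} again proves (c).
\end{proof}

The constants $c_k$ and $c_\infty$ enter through the next lemma, which is proved in sections \ref{sec:two}--\ref{sec:bessel}.

\begin{lemma}
\label{lm:key}
Let $\bp\in[0,1]^n$ have sum $k$, and let $\rho_i=\P(B_i=1\mid S=k)$. Let $A$ be any set with $a=\sum_{i\in A}p_i>0$, and let $\delta=\sum_{i\in A}(\rho_i-p_i)$. Then
\[
\delta\le\frac{c_k}2\qquad\text{and}\qquad\delta+\frac1{4a}\sum_{i\in A}p_i(1-\rho_i)\le\frac{c_\infty}2.
\]
\end{lemma}

\subsubsection{Inclusion probabilities of higher order}
\label{sec:higher}

We keep $A=\{i:\epsilon_i>0\}$. Since $|x|=-x+2x_+$,
\begin{equation}
\label{eq:split}
D_m=M_m+2T_m,\qquad T_m=\binom km^{-1}\sum_{|\ba|=m}\big(\rho(\ba)-\bp^\ba\big)_+.
\end{equation}

\begin{lemma}
\label{lm:higher}
Let $\Gamma=\delta(a+\delta)-H$. For $2\le m\le k$,
\[
T_m\le\frac{m\delta}k\qquad\text{and}\qquad T_m\le\frac{m\Gamma}{k(k-1)}.
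\]
\end{lemma}

\begin{proof}
We first show that only subsets of $A$ contribute to $T_m$. Let $j\notin A$ and $i\neq j$. The inequality $\rho_j\le p_j$ is equivalent to $\P(S_{-j}=k-1)\le\P(S_{-j}=k)$, that is, to
\[
p_if_2+q_if_1\le p_if_1+q_if_0.
\]
If $f_2>f_1$, then $f_1\ge f_0$ by \eqref{eq:newton}, and this inequality fails. So $f_2\le f_1$, and
\[
\P(z_i=1\mid z_j=1)=\frac{p_if_2}{p_if_2+q_if_1}\le p_i.
\]
Applying Lemma \ref{lm:negative}(a) conditionally on $z_j=1$, we get $\rho(\ba)\le\bp^\ba$ for every $\ba$ that contains $j$.

For $\ba\subseteq A$, Lemma \ref{lm:negative}(a) gives
\[
\big(\rho(\ba)-\bp^\ba\big)_+\le\rho(\ba)\Big(1-\prod_{i\in\ba}\frac{p_i}{\rho_i}\Big)\le\rho(\ba)\sum_{i\in\ba}\frac{\epsilon_i}{\rho_i}.
\]
Let $N_i=\sum_{j\in A\setminus\{i\}}z_j$. Summing over $\ba\subseteq A$ yields
\[
\binom kmT_m\le\sum_{i\in A}\epsilon_i\,\E\Big[\binom{N_i}{m-1}\,\Big|\,z_i=1\Big].
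\]
Given $z_i=1$ we have $N_i\le k-1$, which proves the first bound. For the second, use
\[
\binom{N_i}{m-1}\le\frac{N_i}{m-1}\binom{k-2}{m-2}=\binom km\frac{mN_i}{k(k-1)}.
\]
By Lemma \ref{lm:negative}(a), $\E[N_i\mid z_i=1]\le a+\delta-\rho_i\le a+\delta-p_i$. Finally, $\sum_{i\in A}\epsilon_i(a+\delta-p_i)=\Gamma$.
\end{proof}

\subsubsection{The upper bounds}
\label{sec:upper}

\paragraph{Order one.} Lemma \ref{lm:key} gives $kD_1=2\delta\le\min(c_k,c_\infty)$.

\paragraph{Order two.} Let $\sigma_A^2=\sum_{i\in A}p_iq_i$, so that $\sum_{i\in A}p_i(1-\rho_i)=\sigma_A^2-H$. Lemma \ref{lm:key} gives $a\delta+(\sigma_A^2-H)/4\le c_\infty a/2$, and this also holds when $A$ is empty. With Lemma \ref{lm:first}(b),
\[
\Gamma+\frac{\sigma_A^2}4\le\frac{c_\infty a}2+\delta^2-\frac{3H}4\le\frac{c_\infty a}2.
\]
Moreover $(\sigma^2-\sigma_A^2)/4\le(k-a)/4\le c_\infty(k-a)/2$. Since $e_2(\bp)-\binom k2=\sigma^2/2$, equation \eqref{eq:split} and Lemma \ref{lm:higher} give
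\[
\binom k2D_2\le\frac{\sigma^2}2+2\Gamma\le c_\infty k,
\]
which is the bound in (ii).

\paragraph{Order three and above.} By Lemma \ref{lm:first}(c), $2\Gamma\le\sum_{i\in A}p_i^2-H\le\sum_ip_i^2$. Hence
\begin{equation}
\label{eq:Tm}
2T_m\le\frac m{k(k-1)}\sum_ip_i^2.
\end{equation}
Expand $k^m=(\sum_ip_i)^m$, and keep only the terms with $m$ or $m-1$ distinct indices:
\[
k^m\ge m!\,e_m(\bp)+\binom m2(m-2)!\sum_ip_i^2\,e_{m-2}(\bp_{-i}).
\]
By Lemma \ref{lm:esp}, $(m-2)!\,e_{m-2}(\bp_{-i})\ge(k-1)_{m-2}$. Dividing by $(k)_m$, we find
\[
\frac{k^m}{(k)_m}-1\ge M_m+\binom m2\frac1{k(k-m+1)}\sum_ip_i^2.
\]
For $m\ge3$ we have $\binom m2\ge m$, so by \eqref{eq:Tm} the right-hand side is at least $M_m+2T_m=D_m$.

\subsubsection{The bounds cannot be improved}
\label{sec:lower}

For $\bL=\bI$ we have $e_m(\bp)=\binom nm(k/n)^m\to k^m/m!$ as $n\to\infty$. By \eqref{eq:mass}, $D^\star(k,m)\ge k^m/(k)_m-1$. This completes (iii).

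Every $\bp\in(0,1)^n$ with sum $k$ arises from $\bL=\mathrm{diag}(p_i/q_i)$. Fix $0<s<k$. Take $k$ entries equal to $1-s/k$, followed by $N>s$ entries equal to $s/N$. Let $W$ be the number of the first $k$ items that the $k$-DPP misses. Then
\[
\P(W=w)\propto\binom kw\binom Nw\Big(\frac{s^2}{(k-s)(N-s)}\Big)^w,
\]
which tends to the law of $W_{k,s}$ as $N\to\infty$. Since $kD_1\ge2(s-\E W)$, we get $kD^\star(k,1)\ge c_k$. With the upper bound, this shows that $kD^\star(k,1)=c_k\le c_\infty$.

Now let $k\to\infty$ with $s$ fixed. The weights of $W_{k,s}$ in \eqref{eq:W} converge to those of $W_{\infty,s}$, and they are at most $(2s^2)^w/(w!)^2$ once $k\ge2s$. So all moments converge. In particular $\delta_k(s)\to\delta_\infty(s)$ for every $s$. Hence $c_k\to c_\infty$, which completes (i).

At order two, use $M_2\ge0$ in \eqref{eq:split} and keep only the pairs among the first $k$ items. After letting $N\to\infty$,
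\[
\binom k2D^\star(k,2)\ge\E\big[(k-W_{k,s})(k-1-W_{k,s})\big]-k(k-1)\Big(1-\frac sk\Big)^2=2k\,\delta_k(s)+O(1).
\]
Thus $\liminf_k(k-1)D^\star(k,2)\ge4\delta_\infty(s)$ for every $s>0$. This completes (ii), and the proof of Theorem \ref{thm:main}.

\subsection{Up to which order does equivalence hold?}

Theorem \ref{thm:main} describes the worst matrix. For a given matrix and $m\ge2$, the relevant quantity is
\[
\theta=\frac{m(m-1)\,\sigma^2}{k(k-m+1)}.
\]

\begin{thm}
\label{thm:threshold}
For every $\bL$ and all $2\le m\le k$,
\begin{equation}
\label{eq:sandwich}
M_m\le D_m\le M_m+\frac mk\min(c_\infty,2\sigma^2),\qquad\frac\theta4\le M_m\le e^\theta-1.
\end{equation}
Along any sequence of matrices, sizes $k$ and orders $2\le m\le k$, we have $D_m\to0$ if and only if $\theta\to0$. If $m/k\to0$ and $\theta\to\theta_0<\infty$, then $D_m\to e^{\theta_0/2}-1$.
\end{thm}

\begin{proof}
The bounds on $D_m$ follow from \eqref{eq:mass}, \eqref{eq:split} and Lemmas \ref{lm:reduction}--\ref{lm:higher}. The bounds on $M_m$ are proved in section \ref{sec:esp}, together with
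\begin{equation}
\label{eq:products}
\prod_{l=1}^{m-1}\Big(1+\frac{l\sigma^2}{k(k-l)}\Big)\le1+M_m\le\prod_{l=1}^{m-1}\Big(1+\frac{l\sigma^2}{(k-l)(k-l+1)}\Big).
\end{equation}
We have $\min(c_\infty,2\sigma^2)\le\sigma\sqrt{2c_\infty}$ and $m^2\sigma^2/k^2\le2\theta$. Therefore
\[
\theta/4\le D_m\le e^\theta-1+2\sqrt{c_\infty\theta},
\]
which gives the criterion. Suppose finally that $m/k\to0$ and $\theta\to\theta_0$. Since $\sigma^2\le k$, the fractions in \eqref{eq:products} tend to zero uniformly in $l$. In each product their sum tends to $\theta_0/2$. So $1+M_m\to e^{\theta_0/2}$, while $D_m-M_m\to0$ by \eqref{eq:sandwich}.
\end{proof}

When $\sigma^2$ is of order $k$, equivalence holds exactly for $m=o(\sqrt k)$. When $\sigma^2$ stays between two positive constants, it holds exactly for $m=o(k)$. A small value of $\sigma^2$ is an obstacle to proofs by local limit theorems, but it widens the range of orders at which the approximation is valid.

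\section{Discussion}

A $k$-DPP and its matched DPP have close inclusion probabilities, in the distance $D_m$, as soon as $m^2$ is small compared with $k$. Neither the number of items nor the spectrum needs to be checked. For a particular matrix, the mismatch in total mass $M_m$ can be computed from the eigenvalues, and it gives $D_m$ to within $c_\infty m/k$.

One case remains incomplete. At order two we have found the optimal constant, but not the exact value of $D^\star(k,2)$ for each $k$. It would be interesting to know whether one of the two families in section \ref{sec:lower} is always extremal.

\begin{thebibliography}{99}

\bibitem[Arratia et~al.(2005)]{AGL}
Arratia, R., Goldstein, L. and Langholz, B. (2005). Local central limit theorems, the high-order correlations of rejective sampling and logistic likelihood asymptotics. \emph{Ann. Statist.} \textbf{33}, 871--914.

\bibitem[Baillon et~al.(2016)]{BCV}
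Baillon, J.-B., Cominetti, R. and Vaisman, J. (2016). A sharp uniform bound for the distribution of sums of Bernoulli trials. \emph{Combin. Probab. Comput.} \textbf{25}, 352--361.

\bibitem[Barthelm\'e et~al.(2019)]{BAT}
Barthelm\'e, S., Amblard, P.-O. and Tremblay, N. (2019). Asymptotic equivalence of fixed-size and varying-size determinantal point processes. \emph{Bernoulli} \textbf{25}(4B). arXiv:1803.01576.

\bibitem[Bertail and Cl\'emen\c{c}on(2019)]{BC}
Bertail, P. and Cl\'emen\c{c}on, S. (2019). Bernstein-type exponential inequalities in survey sampling: conditional Poisson sampling schemes. \emph{Bernoulli} \textbf{25}(4B), 3527--3554. arXiv:1610.03776.

\bibitem[Boistard et~al.(2012)]{BLR}
Boistard, H., Lopuha\"a, H.~P. and Ruiz-Gazen, A. (2012). Approximation of rejective sampling inclusion probabilities and application to high order correlations. \emph{Electron. J. Stat.} \textbf{6}, 1967--1983.

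\bibitem[H\'ajek(1964)]{Hajek}
H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.} \textbf{35}, 1491--1523.

\bibitem[Hoeffding(1956)]{Hoeffding}
Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} \textbf{27}, 713--721.

\bibitem[Joag-Dev and Proschan(1983)]{JP}
Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} \textbf{11}, 286--295.

\bibitem[Jogdeo and Samuels(1968)]{JS}
Jogdeo, K. and Samuels, S.~M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.} \textbf{39}, 1191--1195.

\bibitem[Kulesza and Taskar(2012)]{KT}
Kulesza, A. and Taskar, B. (2012). Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.} \textbf{5}, 123--286.

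\bibitem[Mantel and Hankey(1975)]{MH}
Mantel, N. and Hankey, B.~F. (1975). The odds ratios of a $2\times2$ contingency table. \emph{Amer. Statist.} \textbf{29}, 143--145.

\bibitem[Ruetz and Schnass(2022)]{RS}
Ruetz, S. and Schnass, K. (2022). Bounds for matrices of inclusion probabilities in rejective sampling. arXiv:2212.09391.

\bibitem[Sampford(1967)]{Sampford}
Sampford, M.~R. (1967). On sampling without replacement with unequal probabilities of selection. \emph{Biometrika} \textbf{54}, 499--513.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Reduction of Lemma \ref{lm:key} to two binomial variables}
\label{sec:two}

We use the extremal argument of \citet{Hoeffding}. A difference of two Poisson variables is also the extremal case in the sharp bound of \citet{BCV} on the point probabilities of a Bernoulli sum.

The two claims of the lemma can be written as
\begin{equation}
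\label{eq:claim}
\delta+\frac\beta a\sum_{i\in A}p_i(1-\rho_i)\le\frac c2,\qquad(\beta,c)=(0,c_k)\ \text{ or }\ (1/4,c_\infty).
\end{equation}
Note that $\P(S=k)>0$, since at most $k$ of the $p_i$ equal one and at least $k$ are non-zero. Also
\[
p_i(1-\rho_i)\,\P(S=k)=p_iq_i\,\P(S_{-i}=k)=\E\big[(B_i-p_i)\I(S>k)\big].
\]
With $S_A=\sum_{i\in A}B_i$, inequality \eqref{eq:claim} is therefore equivalent to
\[
F(\bp):=\E\Big[\Big(S_A-a-\frac c2\Big)\I(S=k)+\frac\beta a(S_A-a)\I(S>k)\Big]\le0.
\]

Treat $a$ and $k$ as constants. Maximise $F$ over the compact set of $\bp\in[0,1]^n$ with sum $a$ on $A$ and sum $k-a$ on its complement. Among the maximisers, choose one with the largest $\sum_ip_i^2$. Suppose that $i$ and $i'$ lie both in $A$ or both outside it, and that $p_i\ne p_{i'}$ both belong to $(0,1)$. The function $F$ is symmetric in these two variables and affine in each. With $p_i+p_{i'}$ and the other entries fixed, it is thus an affine function of $p_ip_{i'}$. This product can be moved in either direction, so the affine function is constant. Moving $p_i$ and $p_{i'}$ apart then increases $\sum_ip_i^2$, a contradiction.

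It suffices to prove \eqref{eq:claim} at this maximiser. Apart from zeros and ones, it has $n_1$ entries in $A$ equal to $1-u$, and $n_2$ entries outside $A$ equal to $v$, with $u,v\in(0,1)$. If $\delta\le0$, then \eqref{eq:claim} holds because $\beta\le c/2$. So assume $\delta>0$. This forces $n_1,n_2\ge1$, since otherwise $S_A=a$ on the event $S=k$.

Let $W_1\sim\mathrm{Bin}(n_1,u)$ count the failures in the first group, and let $W_2\sim\mathrm{Bin}(n_2,v)$ count the successes in the second. Then $S-k=W_2-W_1-j$, where $j=n_2v-n_1u$ must be an integer. Moreover $n_1+j=n_1(1-u)+n_2v\le k$. Writing $\mu_l=\E[W_l\mid W_2-W_1=j]$, we have
\[
\delta=n_1u-\mu_1=n_2v-\mu_2,\qquad\sum_{i\in A}p_i(1-\rho_i)=(1-u)\mu_1,\qquad a\ge n_1(1-u).
\]
It is therefore enough to prove
\begin{equation}
\label{eq:goal}
\delta\le\frac{c_k}2\qquad\text{and}\qquad\eta:=\delta+\frac14\Big(\frac{\mu_1}{n_1}+\frac{\mu_2}{n_2}\Big)\le\frac{c_\infty}2.
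\end{equation}
Exchanging $(n_1,u)$ and $(n_2,v)$ preserves $\delta$ and $\eta$ and changes the sign of $j$. We make this exchange if $j<0$. In either case we then have
\begin{equation}
\label{eq:wlog}
j\ge0,\qquad\min(n_1,n_2-j)\le k.
\end{equation}

\subsection{A differential equation for the error}

Fix $n_1$, $n_2$ and $j$, and put $b_1=n_1$ and $b_2=n_2-j$. We now let $u=s/n_1$ and $v=(s+j)/n_2$ vary with $0<s<\min(b_1,b_2)$. Primes denote derivatives. Let $W$ have the law of $W_1$ given $W_2-W_1=j$:
\[
\P(W=w)\propto\frac{\psi^w}{w!\,(w+j)!\,(b_1-w)!\,(b_2-w)!},\qquad\psi=\frac{s(s+j)}{(b_1-s)(b_2-s)}.
\]
Put $Z=s-W$, so that $\delta=\E Z$, and let
\[
(h_1,h_2,h_3,h_4)=\Big(\frac1s,\ \frac1{s+j},\ \frac1{b_1-s},\ \frac1{b_2-s}\Big),\qquad\Lambda=h_1+h_2+h_3+h_4=(\log\psi)'.
\]
Comparing consecutive probabilities gives $\E[W(W+j)]=\psi\,\E[(b_1-W)(b_2-W)]$, an identity of \citet{MH}. After division by $s(s+j)$ it reads
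\[
\E[(1-h_1Z)(1-h_2Z)]=\E[(1+h_3Z)(1+h_4Z)],
\]
that is, $(h_1h_2-h_3h_4)\,\E Z^2=\Lambda\delta$. So $\delta>0$ exactly when $\psi<1$. As $\psi$ increases from $0$ to $\infty$, this condition defines an interval $J=(0,s_0)$, and we need only prove \eqref{eq:goal} on $J$. There we define $t$ by
\begin{equation}
\label{eq:t}
2t=\frac\Lambda{h_1h_2-h_3h_4}\ge\frac{h_1+h_2}{h_1h_2}=2s+j.
\end{equation}
Then $\operatorname{Var}W=\delta(2t-\delta)$. Since $(\E W)'=\Lambda\operatorname{Var}W$, we obtain
\begin{equation}
\label{eq:ode}
\delta'=1-\Lambda\,\delta\,(2t-\delta),\qquad0<\delta\le s\le t.
\end{equation}

The same calculation applies to the laws in \eqref{eq:W}. It shows that $\delta_k$ satisfies \eqref{eq:ode} on $(0,k)$, with coefficients $\Lambda_k$ and $t_k$ formed from $h=(1/s,1/s,1/(k-s),0)$. For $k=\infty$ we have $h=(1/s,1/s,0,0)$, and the equation becomes
\begin{equation}
\label{eq:G}
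\delta_\infty'(s)=G(s,\delta_\infty(s)),\qquad G(t,d)=1-4d+\frac{2d^2}t.
\end{equation}

We shall use the following comparison principle twice. If $f$ is differentiable on $J$, $f(0+)=0$, and $f'\le0$ wherever $f>0$, then $f\le0$ on $J$.

\subsection{Proof that $\delta\le c_k/2$}

The law of $W$ is symmetric in $b_1$ and $b_2$. By \eqref{eq:wlog} we may therefore assume in this section that $b_1\le k$. Fix $s\in J$ and $d\in[0,s]$, and regard $\Lambda(2t-d)$ as a function of $h$.

First lower $h_3$ to $1/(k-s)$ and $h_4$ to zero. The factors $\Lambda$ and $2t-d$ both decrease, and they stay positive by \eqref{eq:t}. The expression is now
\[
\frac{(h_1+h_2+h_3)^2}{h_1h_2}-(h_1+h_2+h_3)d.
\]
This decreases in $h_2$ as long as $h_2\le h_1+h_3$, so we may raise $h_2$ to $h_1$. We conclude that $\Lambda(2t-d)\ge\Lambda_k(2t_k-d)$. Hence
\[
\delta'\le1-\Lambda_k\delta(2t_k-\delta),\qquad\delta_k'=1-\Lambda_k\delta_k(2t_k-\delta_k).
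\]
Both $\delta$ and $\delta_k$ lie in $[0,s]$, where $d\mapsto d(2t_k-d)$ is increasing. The comparison principle, applied to $\delta-\delta_k$, gives $\delta\le\delta_k\le c_k/2$.

\subsection{Proof that $\eta\le c_\infty/2$}
\label{sec:bessel}

Put
\[
x=n_1u(1-u),\quad y=n_2v(1-v),\quad\gamma=1-u-v,\quad\kappa=\frac1{n_1}+\frac1{n_2},\quad\omega=1-\frac\kappa4\in(0,1).
\]
Then $h_1+h_3=1/x$, $h_2+h_4=1/y$ and $h_1h_2-h_3h_4=\gamma/(xy)$. So on $J$ we have $0<\gamma<1$ and
\[
\Lambda=\frac{x+y}{xy},\qquad2t=\frac{x+y}\gamma.
\]
By definition $\eta\ge\delta$. Substituting $\mu_1=n_1u-\delta$ and $\mu_2=n_2v-\delta$ in \eqref{eq:goal}, and using $\gamma'=-\kappa$ and \eqref{eq:ode}, we get
\begin{equation}
\label{eq:eta}
\eta=\omega\delta+\frac{1-\gamma}4,\qquad\eta'=1-\omega\Lambda\,\delta\,(2t-\delta).
\end{equation}

\paragraph{The case $j\ge1$.} We show that $\eta$ stays below $c=3/10$, which is less than $c_\infty/2$. We have $\eta(0+)=j/(4n_2)<1/4$. Suppose that $\eta$ reaches $c$, and consider the first point where it does. At that point $\eta'\ge0$ and $\delta\le c$. Also $\omega\delta=c-(1-\gamma)/4\ge c\gamma$, because $c\ge1/4$. Since $j\ge1$, we have $2t\ge1$ and $y=(s+j)(1-v)\ge\gamma$. Then \eqref{eq:eta} gives
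\[
\frac{xy}{x+y}\ge\omega\delta(2t-\delta)\ge c\gamma(2t-c)\ge c(x+y)-c^2y.
\]
With $\xi=y/(x+y)$, this says that $\xi(1-\xi)\ge c-c^2\xi$, or $\xi^2-1.09\,\xi+0.3\le0$. This is impossible because $1.09^2<1.2$.

\paragraph{The case $j=0$.} Now $1-\gamma=\kappa s$, so $0<\eta\le s\le t$. Also $t(0+)=0$. Using $\Lambda\ge4/(x+y)=2/(\gamma t)$ in \eqref{eq:eta}, we find
\[
\gamma\eta'\le\gamma-4\omega\delta+\frac{2\omega\delta^2}t=1-4\eta+\frac{2\omega\delta^2}t\le G(t,\eta).
\]
From $(x+y)'=2\gamma$ we get $\gamma t'=\gamma+\kappa t\ge\gamma+\kappa s=1$. Therefore
\begin{equation}
\label{eq:sub}
\eta'\le t'\,G(t,\eta)_+.
\end{equation}

By \eqref{eq:G}, $\delta_\infty'$ is positive near zero. Let $t_\star$ be its first zero, with $t_\star=\infty$ if there is none. Put $\bar\delta(t)=\delta_\infty(\min(t,t_\star))$. Since $G$ decreases in its first argument, $G(t,\bar\delta(t))\le0$ for $t\ge t_\star$. Hence $\bar\delta$ is differentiable, and its derivative is $G(t,\bar\delta(t))_+$ for all $t>0$.

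Let $f(s)=\eta(s)-\bar\delta(t(s))$, so that $f(0+)=0$. Wherever $f>0$ we have $\bar\delta<\eta\le t$. As $G(t,\cdot)$ is decreasing on $(-\infty,t]$, inequality \eqref{eq:sub} gives $f'\le0$ there. By the comparison principle, $\eta\le\bar\delta\le c_\infty/2$. This proves \eqref{eq:goal}, and with it Lemma \ref{lm:key}.

\subsection{Bounds on the mismatch in total mass}
\label{sec:esp}

Let $R_l=e_l(\bp)/\binom kl$, so that $R_0=R_1=1$ and $R_m=1+M_m$. For $|\ba|=l$ we have $\sum_{i\notin\ba}p_i=k-l+\sum_{i\in\ba}q_i$. The identity in the proof of Lemma \ref{lm:esp} then gives, for $1\le l<k$,
\[
R_{l+1}-R_l=\frac1{(k-l)\binom kl}\sum_ip_iq_i\,e_{l-1}(\bp_{-i}).
\]
In particular $R_l$ is non-decreasing. The sum on the right is at most
\[
\sigma^2e_{l-1}(\bp)\le\sigma^2R_l\binom kl\frac l{k-l+1}.
\]
The sequences $q_i$ and $e_{l-1}(\bp_{-i})$ are ordered in the same way. By Chebyshev's sum inequality with the weights $p_i$, the sum is at least
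\[
\frac{\sigma^2}k\sum_ip_i\,e_{l-1}(\bp_{-i})=\frac{\sigma^2}k\,l\,e_l(\bp).
\]
These two estimates prove \eqref{eq:products}. Since
\[
\sum_{l=1}^{m-1}\frac l{(k-l)(k-l+1)}\le(m-1)\Big(\frac1{k-m+1}-\frac1k\Big)=\frac{(m-1)^2}{k(k-m+1)},
\]
it follows that $M_m\le e^\theta-1$.

For the lower bound, note that $e_m(\bp)=\E\binom Sm$, and put $Y=S-k$. The second difference of $N\mapsto\binom Nm$ centred at $N\ge1$ is $\binom{N-1}{m-2}$. It is non-negative, and it is at least $\binom{k-1}{m-2}$ when $N\ge k$. Summing twice gives
\[
\binom Sm\ge\binom km+\binom{k-1}{m-1}Y+\binom{k-1}{m-2}\frac{Y\,(Y+1)_+}2.
\]
We have $\E Y=0$, and
\[
\E[Y(Y+1)_+]=\sum_i\E[(B_i-p_i)(Y+1)_+]=\sum_ip_iq_i\,\P(S_{-i}\ge k-1)\ge\sigma^2\,\P(S\ge k).
\]
If a sum of independent Bernoulli variables has an integer mean, then that mean is a median \citep{JS}. So $\P(S\ge k)\ge1/2$, and
\[
M_m\ge\frac{\sigma^2}4\binom{k-1}{m-2}\binom km^{-1}=\frac\theta4.
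\]

\end{document}
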